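\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}

\title{The Sharp Form of Wehlau's Inequality for Noether Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U\subseteq V$ be finite-dimensional modules for a finite group $G$ in characteristic $p$. Wehlau conjectured that their Noether numbers satisfy $\beta(U)\leq\beta(V)$, and Anwar found a counterexample with $\beta(U)=6$ and $\beta(V)=5$. We determine the inequality that holds instead. If the invariant linear forms on $U$ have codimension $r\geq1$, then $\beta(U)\leq r\,\beta(V)$, and the constant $r$ is best possible for every $r$ and every $p$. We also show that the smallest counterexamples have $\dim U=3$ and $\dim V=4$ in every positive characteristic, and that the best constant for $\dim U=n$ lies between $n-1$ and $n$. Finally, for a fixed group the conjecture holds up to a constant factor, even for subquotients and duals, but in general not up to an additive constant. No computer calculation is used.
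\end{abstract}

\section{Introduction}

Let $G$ be a finite group, let $k$ be a field of characteristic $p>0$, and let $W$ be a nonzero finite-dimensional $kG$-module. Write $k[W]=\Sym(W^*)$, and let $R=k[W]^G$ be the graded algebra of invariants, with maximal homogeneous ideal $R_+$. A homogeneous element of $R_+$ is indecomposable if it is not in $R_+^2$. The top degree of $R_+/R_+^2$ is the Noether number $\beta(W)=\beta(R)$. We also put
\[
r(W)=\dim W-\dim (W^*)^G=\dim\Span_k\{gw-w: g\in G,\ w\in W\}.
\]
Neither $\beta(W)$ nor $r(W)$ changes when $k$ is extended.

If $p\nmid|G|$, then Noether's bound $\beta(W)\leq|G|$ holds, by Fleischmann \cite{Fl} and Fogarty \cite{Fo}. Richman \cite{Ri1,Ri2} showed that there is no bound in terms of $G$ alone when $p$ divides $|G|$. Symonds \cite{Sy} proved that $R$ always has Castelnuovo--Mumford regularity at most zero, which gives a bound linear in $\dim W$.

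Wehlau \cite{We} conjectured that $\beta(U)\leq\beta(V)$ whenever $U$ is a submodule of $V$. This is true for the group of order $p$, by Shank and Wehlau \cite{ShWe}. The analogous statement for the top degree of the coinvariants is true for all groups \cite{KS}. Anwar \cite{An} disproved the conjecture by a computation for $D_8$ in characteristic $2$, with $\dim U=5$, $\dim V=6$, $\beta(U)=6$ and $\beta(V)=5$. The same paper shows that $\beta$ can increase on passing to a quotient or to the dual.

This leaves the question of how large $\beta(U)$ can be when $\beta(V)$ is given. The first two theorems answer it with the optimal constant.

\begin{theorem}\label{thm:bound}
Let $U\subseteq V$ be $G$-modules, with $r=r(U)\geq1$. Then
\[
\beta(U)\leq\max\{\beta(V),\ r(\beta(V)-1)\}\leq r\,\beta(V).
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $r\geq2$, let $q>1$ be a power of $p$, assumed to be a square if $r=2$, and let $k\supseteq\F_{q^2}$. The elementary abelian group $G$ of order $q^{2r}$ has a module $V$ and a submodule $U$ of codimension one such that $r(U)=r$, the ring $k[V]^G$ is a hypersurface, and
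\[
\beta(V)=q^2,\qquad \beta(U)\geq(q-1)(rq-1).
\]
Consequently, over an algebraically closed field of any positive characteristic,
\[
\sup\bigl\{\beta(U)/\beta(V): G\text{ finite},\ U\subseteq V,\ r(U)=r\bigr\}=r\qquad\text{for every }r\geq1.
\]
\end{theorem}

The next theorem finds the first dimension in which the conjecture fails.

\begin{theorem}\label{thm:dim}
\textup{(a)} If $U\subseteq V$ and $\dim U\leq2$, then $\beta(U)\leq\beta(V)$.

\textup{(b)} Let $k$ be algebraically closed, let $n\geq3$, and let $q\geq2(n-1)$ be a power of $p$. There are a finite group $G$ and $G$-modules $U\subseteq V$ of dimensions $n$ and $n+1$ with
\[
\beta(V)=(q+1)^2,\qquad\beta(U)=(n-1)q(q+1)+1.
\]
\end{theorem}

Thus the smallest counterexamples have dimensions $3$ and $4$. For instance, $n=3$ and $q=4$ give $\beta(U)=41>25=\beta(V)$. Since $r(U)\leq\dim U$, the supremum of $\beta(U)/\beta(V)$ for $\dim U=n$ lies between $n-1$ and $n$.

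In these examples the group varies. For a fixed group there is a bound that does not involve the dimension, and it also covers quotients and duals.

\begin{theorem}\label{thm:group}
If $U$ is a subquotient of $V$ or of $V^*$, then $\beta(U)\leq|G|^3\beta(V)$.
\end{theorem}

\begin{theorem}\label{thm:gap}
Let $k\supseteq\F_{p^2}$, let $l\geq2$, and let $G=C_p^{2l+2}$. For every $m\geq4$ there are $G$-modules $U\subseteq V$ with
\[
\beta(V)\leq p^2+(m-1)(p-1),\qquad\beta(U)\geq(lm-1)(p-1).
\]
Hence no inequality $\beta(U)\leq a\beta(V)+b$ with $a<l$ holds for all pairs of modules $U\subseteq V$ of this one group.
\end{theorem}

Sections~\ref{sec:bound}--\ref{sec:group} contain the proofs. Section~\ref{sec:further} gives some consequences and says what remains open.

\section{Proof of Theorem~\ref{thm:bound}}\label{sec:bound}

Let $R=k[W]^G$ and $\m=R_+$. Symonds' theorem \cite{Sy} states that
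\begin{equation}\label{eq:reg}
H^i_\m(R)_e=0\qquad\text{for all }i\text{ and all }e>-i.
\end{equation}
He deduces that $R$ is generated in degrees at most $\sum(d_i-1)$ as a module over any homogeneous system of parameters of degrees $d_i$. We need a version for an arbitrary set of invariants that cuts out the origin. Bounding $\beta$ through such invariants goes back to Hilbert; see Derksen \cite{De} and, for finite groups, Elmer and Kohls \cite{EK}. The Koszul argument is of a standard kind; compare \cite{CS}.

\begin{proposition}\label{prop:null}
Let $k$ be algebraically closed and let $W$ be a faithful $G$-module of dimension $n$. Put $S=k[W]$, $R=S^G$ and $r=r(W)$. Let $f=(f_1,\ldots,f_s)$ be homogeneous elements of $R_+$ of degree at most $d$ whose only common zero is the origin. Then:

\textup{(a)} $\beta(W)\leq\max\{d,r(d-1)\}$;

\textup{(b)} $R_e=(fR)_e+\Tr(S_e)$ for all $e>(n-1)d$, where $\Tr=\sum_{g\in G}g$.
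\end{proposition}

\begin{proof}
For a bounded complex $L=(L_j)_{j\geq0}$ of graded $R$-modules, let $H^i_\m(L)$ be its local hypercohomology. The two usual spectral sequences give finite filtrations of $H^i_\m(L)$. The factors of the first are subquotients of the modules $H^{i+j}_\m(L_j)$, and those of the second are subquotients of the modules $H^{i+j}_\m(H_j(L))$. If all $H_j(L)$ have finite length, then $H^0_\m(L)=H_0(L)$. Let $K$ be the Koszul complex of $f$ over $R$. Each $K_j$ is free on generators of degree at most $jd$.

(a) Let $x$ be a basis of $(W^*)^G$, and let $L$ be its Koszul complex over $R$. Since $L_j$ is a sum of copies of $R(-j)$, the first filtration and \eqref{eq:reg} give $H^i_\m(L)_e=0$ for $e>-i$. Each $H_j(L)$ is a module over $R/xR$, which has dimension $\dim S/xS=r$. So the second filtration gives $H^i_\m(L)=0$ for $i>r$.

The complex $K\otimes L$ has homology of finite length, so $R/(f,x)R=H^0_\m(K\otimes L)$. Filter $K\otimes L$ by the homological degree in $K$. Then $R/(f,x)R$ has a filtration whose factors are subquotients of $H^j_\m(K_j\otimes L)$ for $0\leq j\leq r$. The $j$th of these vanishes in degrees greater than $jd-j$. Hence an invariant of degree $e>r(d-1)$ lies in $(f,x)R$. It is decomposable if also $e>d$.

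(b) Let $M$ be $R$ or $S$. Then $H^i_\m(M)$ vanishes in positive degrees, and is zero for $i>n$. If $e>(n-1)d$, the subcomplex $K_{<n}\otimes M$ therefore has no local hypercohomology in degree $e$. Thus
\[
(M/fM)_e=H^0_\m(K\otimes M)_e=H^0_\m\bigl((K/K_{<n})\otimes M\bigr)_e.
\]
Also $H^0_\m((K/K_{\leq n})\otimes M)=0$. This gives a surjection $H^n_\m(K_n\otimes M)_e\to(M/fM)_e$, compatible with the $R$-linear map $\Tr\colon S\to R$. The action is faithful, so $\Tr\neq0$ and the cokernel of $\Tr$ has dimension less than $n$. Since $H^n_\m$ is right exact, $H^n_\m(S)\to H^n_\m(R)$ is onto. Hence $(S/fS)_e\to(R/fR)_e$ is onto.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:bound}}
We may assume that $k$ is algebraically closed. Minimal homogeneous generators of $k[V]^G$ have degree at most $\beta(V)$, and their only common zero is the origin. The same holds for their nonzero restrictions to $U$. Apply Proposition~\ref{prop:null}(a) to the image of $G$ in $\mathrm{GL}(U)$. \qed

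\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We give the construction in a form that also serves for Theorem~\ref{thm:gap}. Let $k\supseteq\F_{q^2}$ and $l,m\geq1$. For $1\leq i\leq l$, choose a finite-dimensional vector space $Z_i$ and an additive subgroup $\Lambda_i\subseteq Z_i^m$ of order $q$ on which the first projection is injective. Put
\[
G=\F_{q^2}\times\F_q^{\,l}\times\Lambda_1\times\cdots\times\Lambda_l,\qquad
V^*=\Span_k\{x,t,s,y_0,y_{ij}\}\oplus Z_1\oplus\cdots\oplus Z_l,
\]
where $1\leq i\leq l$ and $1\leq j\leq m$. For $(\gamma,b,\lambda)\in G$ write $c=\gamma+\gamma^q\in\F_q$. This element fixes $x$, $t$ and each $Z_i$ pointwise, and acts by
\begin{equation}\label{eq:action}
\begin{aligned}
s&\mapsto s+ct,&\qquad y_{i1}&\mapsto y_{i1}+cx+b_it+\lambda_{i1},\\
y_0&\mapsto y_0+\gamma x,& y_{ij}&\mapsto y_{ij}+\lambda_{ij}\quad(j\geq2).
\end{aligned}
\end{equation}
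The group $G$ is elementary abelian of order $q^{2l+2}$. Let $U\subseteq V$ be the submodule $t=0$.

We shall use two elementary facts. First, a finite additive subgroup $\Lambda$ of a domain $A$, acting on $A[y]$ by translation, has invariant ring $A[\prod_{\lambda\in\Lambda}(y+\lambda)]$. The second follows by cancelling powers of $f$:
\begin{quote}
(D) Let $C\subseteq C'\subseteq B$ be domains and $0\neq f\in C$. If $C'\subseteq C[1/f]$ and $C/fC\to B/fB$ is injective, then $C=C'$.
\end{quote}

\begin{proposition}\label{prop:V}
We have $\beta(V)\leq q^2+(m-1)(q-1)$. If $m=1$, then $\beta(V)=q^2$ and $k[V]^G$ is a hypersurface.
\end{proposition}

\begin{proof}
Let $G_0$ be the subgroup given by $c=0$ and $\lambda=0$. Its invariant ring is the polynomial ring obtained by replacing $y_0$ and the $y_{i1}$ with
\[
M_0=y_0^q+x^{q-1}y_0,\qquad P_i=y_{i1}^q-t^{q-1}y_{i1}.
\]
We may replace $P_i$ in turn with $Y_i=P_i-M_0+t^{q-2}xs$. By \eqref{eq:action},
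\[
M_0\mapsto M_0+cx^q,\qquad Y_i\mapsto Y_i+\lambda_{i1}^q-t^{q-1}\lambda_{i1}.
\]
Thus $k[V]^{G_0}$ is the tensor product over $k[t]$ of the rings
\[
B_0=k[t,x,s,M_0],\qquad B_i=\Sym(Z_i)[t,Y_i,y_{i2},\ldots,y_{im}]\quad(1\leq i\leq l),
\]
and $G/G_0=\F_q\times\prod\Lambda_i$ acts factor by factor. These rings and their invariant rings are torsion-free over $k[t]$, hence flat. Therefore
\begin{equation}\label{eq:tensor}
k[V]^G=B_0^{\F_q}\otimes_{k[t]}B_1^{\Lambda_1}\otimes_{k[t]}\cdots\otimes_{k[t]}B_l^{\Lambda_l}.
\end{equation}

The first factor contains $C=k[t,x,n_1,n_2,u]$, where
\[
n_1=s^q-t^{q-1}s,\qquad n_2=M_0^q-x^{q(q-1)}M_0,\qquad u=tM_0-x^qs.
\]
Since $B_0[1/t]=k[t^{\pm1},x,u][s]$, we have $B_0^{\F_q}\subseteq C[1/t]$. The relation
\[
u^q-(tx^q)^{q-1}u=t^qn_2-x^{q^2}n_1
\]
shows that $1,u,\ldots,u^{q-1}$ span $C$ over $k[t,x,n_1,n_2]$. Modulo $t$ they become the powers $(-x^qs)^j$ with $j<q$, which are linearly independent over the polynomial ring $k[x,s^q,n_2]$. So (D) gives $B_0^{\F_q}=C$. This is a hypersurface generated in degrees at most $q^2$.

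For $i\geq1$, the substitution $Y_i\mapsto P_i$ identifies $B_i^{\Lambda_i}$ with the invariant ring of the linear action of $\F_q\times\Lambda_i$ on $\Sym(Z_i)[t,y_{i1},\ldots,y_{im}]$. A system of parameters is given by $t$, a basis of $Z_i$, and the orbit products of the $y_{ij}$. These products have degree $q^2$ for $j=1$ and at most $q$ for $j\geq2$. By Symonds' bound, $\beta(B_i^{\Lambda_i})\leq q^2+(m-1)(q-1)$. The first assertion now follows from \eqref{eq:tensor}.

If $m=1$, then $B_i^{\Lambda_i}=\Sym(Z_i)[t,e_i]$, where $e_i$ is the orbit product of $Y_i$ and has degree $q^2$. So $k[V]^G$ is a polynomial ring over $C$ with the $e_i$ among its variables. This gives the second assertion.
\end{proof}

To find an indecomposable invariant on $U$, we restrict the monomials that can occur in an invariant. We use multi-index notation, with $\binom\alpha\delta=\prod\binom{\alpha_i}{\delta_i}$ and $|\delta|=\sum\delta_i$.

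\begin{proposition}\label{prop:mon}
Let $A$ be a polynomial ring over $k$, let $B=A[X_1,\ldots,X_n]$, and let $q>1$ be a power of $p$. Let $\phi\colon B\to B[T]$ be an $A$-algebra homomorphism, written $\phi(F)=\sum_jD_j(F)T^j$, with $D_0=\mathrm{id}$.

\textup{(a)} Suppose that the variables of $B$ have nonnegative weights such that $D_j$ raises weight by $j$, and let $\xi\in A$ be a monomial. If $\phi(F)\equiv F$ modulo $T^q-\xi T$, then each component $F_b$ of weight $b<q-1+\wt\xi$ satisfies $\phi(F_b)\equiv F_b$ modulo $T^q$.

\textup{(b)} Suppose that $\phi(X_i)=X_i+w_iT$ with $w_i\in A$, and that $\phi(F)\equiv F$ modulo $T^q$. Let $aX^\alpha$ occur in $F$, where $a$ is a monomial of $A$. If $\binom\alpha\delta\neq0$ in $k$ and $|\delta|<q$, then $aX^\delta$ occurs in some $F'$ with $\phi(F')=F'$.

\textup{(c)} If in \textup{(b)} the $w_i$ are distinct variables of $A$, then the total degree of $a$ in the $w_i$ is at least $|\delta|$.
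\end{proposition}

\begin{proof}
(a) The congruence says that $\sum_{j\geq0}\xi^jD_{i+j(q-1)}(F)=0$ for $0<i<q$. All monomials in the terms with $j\geq1$ have weight at least $i+q-1+\wt\xi$. Taking the component of weight $b+i$ gives $D_i(F_b)=0$.

(b) Since $D_j$ lowers the $X$-degree by $j$, we may assume that $F$ is homogeneous in $X$. Let $F'$ be its Hasse derivative of multi-order $\alpha-\delta$ with respect to $X$. Then $aX^\delta$ occurs in $F'$. Hasse derivatives commute with translations, so $\phi(F')\equiv F'$ modulo $T^q$. As $F'$ has $X$-degree $|\delta|<q$, this is an equality.

(c) We may assume that $F'$ is also homogeneous in $w$, of degree $b$ say. In the identity $F'(w,X)=F'(w,X+Tw)$, replace $(w,T)$ with $(w+TX,-1/T)$. This gives
\[
F'(w+TX,X)=(-T)^{-|\delta|}F'(w+TX,w).
\]
The left side has a nonzero constant term in $T$, and the right side has $T$-degree at most $b-|\delta|$. Hence $b\geq|\delta|$.
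\end{proof}

For the rest of this section take $m=1$ and $l=r-1$. For $i\geq1$ put $M_i=\prod_{\lambda\in\Lambda_i}(y_{i1}+\lambda)$. The subgroup $c=0$ has invariant ring $A'[M_0,\ldots,M_l]$ on $U$, where $A'=\Sym(\bigoplus Z_i)[x,s]$. Put $\xi=x^{q-1}$. We now choose the groups $\Lambda_i$, a polynomial subring $A\subseteq A'$, and a map $\phi$ on $A[M_0,\ldots,M_l]$.

\smallskip
\emph{If $r\geq3$}, let $Z_i=kz_i$ and $\Lambda_i=\F_qz_i$. Put $w_0=\xi$ and $w_i=x^{q-1}-z_i^{q-1}$ for $i\geq1$, and define
\[
A=k[w_0,\ldots,w_l],\qquad\phi(M_i)=M_i+w_iT\quad(0\leq i\leq l).
\]
Give each $w_i$ weight $1$.

\smallskip
\emph{If $r=2$}, write $q=v^2$. Let $Z_1=kz\oplus kz'$ and $\Lambda_1=\F_vz\oplus\F_vz'$. Then $M_1=y_{11}^q+\eta y_{11}^v+\eta_0y_{11}$, where $\eta,\eta_0\in k[z,z']$ are homogeneous and vanish together only at $z=z'=0$. Put $w=\xi+\eta_0$, and define
\[
A=k[\xi,w,\eta],\qquad\phi(M_0)=M_0+\xi T,\qquad\phi(M_1)=M_1+wT+\eta T^v.
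\]
Give $\xi,w,\eta$ the weights $1,1,v$.

\smallskip
In both cases give the $M_i$ weight $0$, so that $D_j$ raises weight by $j$. The generators of $A$, together with $s$, form a homogeneous system of parameters of $A'$. Hence $A'$ is free over $A$. An element $c\in\F_q$ acts by $\phi$ followed by $T\mapsto cx$, and $\prod_c(T-cx)=T^q-\xi T$. By flat base change,
\begin{equation}\label{eq:descent}
k[U]^G=A'\otimes_AR,\qquad R=\{F\in A[M_0,\ldots,M_l]:\phi(F)\equiv F\bmod(T^q-\xi T)\}.
\end{equation}

Let $Y=(M_0\cdots M_l)^{q-1}$. The sum of the $\F_q$-translates of $Y$ equals $-\xi\Theta$, where
\[
\Theta=\sum_{j\geq0}\xi^jD_{(j+1)(q-1)}(Y).
\]
Thus $\Theta\in R$, and its degree in $k[U]$ is $rq(q-1)-(q-1)=(q-1)(rq-1)$. It is modelled on Richman's indecomposable transfers among the vector invariants of $C_p$ \cite{Ri1}; see also \cite{CSW}. Monomials below are monomials in the generators of $A$ and the $M_i$.

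\begin{proposition}\label{prop:theta}
Let $\mu=(w_0M_1\cdots M_l)^{q-1}$ if $r\geq3$, and $\mu=(\xi\eta)^{v-1}(M_0M_1)^{q-v}$ if $r=2$. Then $\mu$ occurs in $\Theta$, but in no element of $R_+^2$.
\end{proposition}

\begin{proof}
The monomial $\mu$ has weight $q-1$, and the component of $\Theta$ of this weight is $D_{q-1}(Y)$. The coefficient of $\mu$ in it is $1$ if $r\geq3$, and $\binom{q-1}{v-1}^2=1$ if $r=2$.

Suppose that $\mu=\mu'\mu''$, where $\mu'$ and $\mu''$ are nonconstant monomials occurring in elements of $R$. Both have weight less than $q$. By Proposition~\ref{prop:mon}(a), each occurs in a polynomial $F$ with
\begin{equation}\label{eq:inf}
\phi(F)\equiv F\pmod{T^q}.
\end{equation}

\emph{The case $r\geq3$.} Write $\mu'=w_0^bM_1^{\alpha_1}\cdots M_l^{\alpha_l}$. Proposition~\ref{prop:mon}(c), with $M^\delta=M_i^{\alpha_i}$, gives $b\geq\alpha_i$. Applied to $\mu''$, it gives $q-1-b\geq q-1-\alpha_i$. So $\alpha_i=b$ for all $i\geq1$, and $0<b<q-1$ because both factors are nonconstant. The prime $p$ cannot divide both $b$ and $q-1-b$. After exchanging the factors we may therefore assume that $p\nmid b$. Now take $M^\delta=M_1^bM_2$. Then $\binom\alpha\delta=b\neq0$ in $k$ and $|\delta|=b+1<q$. Hence $b\geq b+1$, a contradiction.

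\emph{The case $r=2$.} We reduce to a translation action on three variables. Put $E=\xi M_1-wM_0$, so that $\phi(E)=E+\xi\eta T^v$. We claim that
\begin{equation}\label{eq:first}
\{F:\phi(F)\equiv F\bmod T^v\}=\bigoplus_{e=0}^{v-1}A[M_0^v,M_1^v]E^e.
\end{equation}
The sum on the right is a subring of the left side. After inverting $\xi$ we may use $E$ and $M_0$ as variables, and the congruence then says that $F$ is a polynomial in $E$ and $M_0^v$. Modulo $\xi$, the powers $E^e$ become $(-wM_0)^e$, which for $e<v$ are linearly independent over $k[w,\eta,M_0^v,M_1^v]$. So the sum is direct, and (D) gives \eqref{eq:first}.

If $F$ satisfies \eqref{eq:inf}, then $F=\widetilde F(E,M_0^v,M_1^v)$ for a unique $\widetilde F\in A[X_0,X_1,X_2]$ of $X_0$-degree less than $v$. Define
\[
\psi(X_0)=X_0+\xi\eta T,\qquad\psi(X_1)=X_1+\xi^vT,\qquad\psi(X_2)=X_2+w^vT.
\]
Modulo $T^q$, the map $\phi$ acts on $(E,M_0^v,M_1^v)$ by these formulas with $T^v$ in place of $T$. By uniqueness, $\psi(\widetilde F)\equiv\widetilde F$ modulo $T^v$.

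Next, the ring of polynomials fixed by $\psi$ is $C=A[u_1,u_2,u_3]$, where
\[
u_1=\xi^{v-1}X_0-\eta X_1,\qquad u_2=w^vX_0-\xi\eta X_2,\qquad u_3=\xi^vX_2-w^vX_1.
\]
Indeed, after inverting $w$ we may use $u_2,u_3,X_2$ as variables, so every fixed polynomial lies in $C[1/w]$. Since $w^vu_1=\xi^{v-1}u_2+\eta u_3$, the ring $C/wC$ is a quotient of the four-dimensional domain
\[
k[\xi,\eta,U_1,U_2,U_3]/(\xi^{v-1}U_2+\eta U_3).
\]
Its image in $k[\xi,\eta,X_0,X_1,X_2]$ contains the algebraically independent elements $\xi$, $\eta$, $u_1$ and $\xi\eta X_2$. So $C/wC$ maps injectively, and (D) applies.

Modulo $(w,\xi^v,X_0)$, the elements $u_1,u_2,u_3$ become $-\eta X_1$, $-\xi\eta X_2$ and $0$. Hence, if $\xi^a\eta^bX_1^iX_2^j$ occurs in a polynomial fixed by $\psi$ and $a<v$, then
\begin{equation}\label{eq:ineq}
b\geq i+j\qquad\text{and}\qquad a\geq j.
\end{equation}

We return to $\mu'$ and $\mu''$, neither of which involves $w$. Since $E\equiv\xi M_1$ modulo $w$, they come from monomials of the corresponding polynomials $\widetilde F$, of $X_0$-degrees $e'$ and $e''$ say. The exponent of $M_1$ in $\mu$ shows that $v$ divides $e'+e''$. The exponent of $\xi$ shows that $e'+e''<v$. So $e'=e''=0$, and the two monomials are
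\[
\xi^a\eta^bX_1^iX_2^j\qquad\text{and}\qquad\xi^{v-1-a}\eta^{v-1-b}X_1^{v-1-i}X_2^{v-1-j}.
\]
Apply Proposition~\ref{prop:mon}(b) to the first, with $v$ in place of $q$, taking $X^\delta=X_1^i$ and then $X^\delta=X_2^j$. By \eqref{eq:ineq} we get $b\geq i$, $b\geq j$ and $a\geq j$. The second monomial gives the reverse inequalities. Thus $a=b=i=j$, and $0<b<v-1$. As before we may assume that $p\nmid b$. Taking $X^\delta=X_1^bX_2$ now gives $b\geq b+1$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sharp}}
The assertions about $V$ are in Proposition~\ref{prop:V}. The invariant linear forms on $U$ are spanned by $x$, $s$ and the $Z_i$, so $r(U)=l+1=r$. By \eqref{eq:descent},
\[
k[U]^G/A'_+k[U]^G=R/A_+R.
\]
Proposition~\ref{prop:theta} shows that $\Theta\notin R_+^2+A_+$, since $\mu$ involves the $M_i$. So $\Theta$ is indecomposable in this quotient, and hence in $k[U]^G$. This gives $\beta(U)\geq(q-1)(rq-1)$.

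Letting $q\to\infty$ shows that the supremum is at least $r$ for $r\geq2$. For $r=1$ take $U=V$. Theorem~\ref{thm:bound} gives the opposite inequality. \qed

\section{Proof of Theorem~\ref{thm:dim}}\label{sec:dim}

Throughout this section we may assume that $k$ is algebraically closed. The next proof uses the fact that transfers lift from a faithful submodule, as Shank and Wehlau \cite{ShWe} do for $C_p$.

\begin{proposition}\label{prop:irr}
Let $U\subseteq V$ with $n=\dim U\geq2$, and let $H$ be the kernel of the action on $U$. If $p\nmid|H|$, or if $U$ is irreducible, then $\beta(U)\leq(n-1)\beta(V)$.
\end{proposition}

\begin{proof}
Put $d=\beta(V)$. Let $f$ consist of the nonzero restrictions to $U$ of minimal homogeneous generators of $k[V]^G$, and let $C$ be the image of $k[V]^H$ in $k[U]$.

Suppose first that $C=k[U]$, which holds by averaging if $p\nmid|H|$. Let $e>(n-1)d$. Every $G/H$-transfer in $k[U]_e$ is the restriction of an element of $k[V]^G_e$, so it is decomposable. By Proposition~\ref{prop:null}(b), all of $k[U]^G_e$ is decomposable.

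Now let $U$ be irreducible. Translations by vectors of $U$ commute with $H$. So the graded algebra $C$ is stable under translations, and therefore under Hasse derivatives. Suppose that a homogeneous element of $C$ contains a monomial $x^\alpha$ with $p\nmid\alpha_i$ for some $i$. The Hasse derivative that takes $x^\alpha$ to $\alpha_ix_i$ turns this element into a nonzero linear form in $C$. Since $C$ is $G$-stable, $C=k[U]$, and we are done.

Otherwise every element of $C$ is a $p$th power. The $p$th roots of the elements of $f$ are then invariants of degree at most $d/p$ that cut out the origin. Proposition~\ref{prop:null}(a) gives $\beta(U)\leq nd/p\leq(n-1)d$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:dim}(a)}
Put $d=\beta(V)$, so that invariants of degree at most $d$ cut out the origin of $U$. Proposition~\ref{prop:null}(a) covers $\dim U=1$, and Proposition~\ref{prop:irr} covers irreducible $U$ of dimension $2$.

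In the remaining case the image of $G$ in $\mathrm{GL}(U)$ is triangular. It is therefore of the form $P\rtimes D$, where $P$ is unipotent and $D$ is diagonal in a suitable basis $x,y$ of $U^*$, and $P$ translates $y$ by multiples of $x$. Then $k[U]^P=k[x,N]$, where the $P$-orbit product $N$ of $y$ is an eigenvector of $D$. So $k[U]^G$ is spanned by the monomials $x^iN^j$ with $(i,j)\in L\cap\mathbb N^2$, for a subgroup $L$ of finite index in $\mathbb Z^2$.

Let $x^a$ and $N^b$ be the least invariant positive powers of $x$ and $N$. Evaluating at a nonzero point with $N=0$, and at one with $x=0$, shows that both have degree at most $d$. So does every monomial with exponent in the triangle with vertices $(0,0)$, $(a,0)$, $(0,b)$. Order the primitive vectors of $L$ in this triangle by slope. Two consecutive ones form, with the origin, a triangle containing no other point of $L$. By Pick's theorem they are a basis of $L$. Hence these primitive vectors generate the monoid $L\cap\mathbb N^2$, and $\beta(U)\leq d$. \qed

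\subsection*{Proof of Theorem~\ref{thm:dim}(b)}
Put $m=n-1$ and $h=q+1$, and let $V^*$ have basis $t,y,u_1,\ldots,u_m$. Let $G$ be the direct product of the following two groups. The first consists of the maps
\[
t\mapsto at,\qquad y\mapsto y+bt,\qquad u_i\mapsto u_i\qquad(a\in\F_q^\times,\ b\in\F_q).
\]
The second consists of the $m$-tuples $\zeta$ of $h^2$th roots of unity, acting by
\[
t\mapsto\chi(\zeta)t,\qquad y\mapsto\chi(\zeta)y,\qquad u_i\mapsto\zeta_iu_i,\qquad\text{where }\chi(\zeta)=(\zeta_1\cdots\zeta_m)^h.
\]
The character $\chi$ has order $h$, and $X=(u_1\cdots u_m)^h$ has character $\chi$. Let $U$ be the submodule $t=0$.

The first group acts trivially on $U$. So $k[U]^G$ is generated by the $u_i^{h^2}$ and the monomials $y^jX^{h-j}$ for $1\leq j\leq h$. The largest degree among them is $\deg(yX^q)=mq(q+1)+1$. The monomial $yX^q$ is indecomposable, because a nonconstant invariant factor without $y$ would be divisible by some $u_i^{h^2}$. This gives $\beta(U)$.

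On $V$, the first group has invariant ring $k[F_1,F_2,u_1,\ldots,u_m]$, where $F_1=y^q-t^{q-1}y$ and $F_2=t^{q-1}$. These have characters $\chi^{-1}$ and $\chi^{-2}$. The $u_i^{h^2}$ are indecomposable invariants. Any other indecomposable invariant monomial has the form $F_1^iF_2^jX^\rho$, where $\rho\in\{0,\ldots,q\}$ is the residue of $i+2j$ modulo $h$. Since $\deg X=mh\leq qh/2$, the possibilities are as follows.
\begin{itemize}
\item If $\rho\geq1$ and $i\geq1$, the monomial is $F_1X$, of degree at most $q+qh/2$.
\item If $\rho\geq2$ and $i=0$, it is $F_2X^2$, of degree at most $q-1+qh$.
\item If $\rho=1$ and $i=0$, then $j<h$. So $j=(h+1)/2$, and the degree is at most $qh-1$.
\item If $\rho=0$, then $i+j\leq h$, since any $h$ residues modulo $h$ have a nonempty subsequence with sum zero. The degree is at most $qh$.
\end{itemize}
All these degrees are less than $h^2$. Hence $\beta(V)=h^2$. \qed

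\section{Proofs of Theorems~\ref{thm:group} and~\ref{thm:gap}}\label{sec:group}

For a faithful module $W$ with $p\mid|G|$, Richman \cite{Ri2} proved that
\[
\beta(W^{\oplus m})\geq \frac{m(p-1)}{p^{|G|-1}-1}.
\]
Stronger bounds are known over the prime field; see \cite{Ri2,Ma}. We need a bound of this kind for arbitrary modules.

\begin{proposition}\label{prop:rich}
Let $\sigma\in G$ have $p$-power order, and suppose that it has $m$ Jordan blocks of size greater than one on $V$. Then $m(p-1)\leq(|G|-1)\beta(V)$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed and $V$ is faithful. Put $d=\beta(V)$. The space $V^\sigma\cap(\sigma-1)V$ has dimension $m$. Extend a basis of it to a basis of $V^\sigma$, and then to a basis of $V$. In the dual basis, let $y_1,\ldots,y_m$ be the first $m$ coordinates, and let $x$ denote the coordinates that vanish on $V^\sigma$. For a monomial $\mu$, let $\rho(\mu)$ be the sum of the least nonnegative residues modulo $p$ of the exponents of $y_1,\ldots,y_m$. Put
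\[
\omega(\mu)=\rho(\mu)-(d-1)\deg_x\mu.
\]
Then $\omega(\mu\mu')\leq\omega(\mu)+\omega(\mu')$.

Let $f$ be invariant. Its differential at a point of $V^\sigma$ is a $\sigma$-invariant linear form, so it kills $(\sigma-1)V$. Thus each $\partial f/\partial y_i$ vanishes on $V^\sigma$, and every monomial of $f$ without $x$ has $\rho=0$. If $\deg f\leq d$, the other monomials of $f$ have $\rho\leq d-1$. So $\omega\leq0$ on the monomials of the generators of $k[V]^G$, and hence on the monomials of every invariant.

Choose a linear form $\ell$ with trivial stabilizer, and put $\Delta=\prod_{g\neq1}(\ell-g\ell)\neq0$. For any $Y\in k[V]$, the polynomial
\[
\sum_{g\in G}g(Y)\prod_{g'\neq g}(T-g'\ell)
\]
has invariant coefficients and degree less than $|G|$ in $T$. Its value at $T=\ell$ is $\Delta Y$. Therefore $\omega\leq|G|-1$ on the monomials of $\Delta Y$.

Take a monomial $\mu$ of $\Delta$, and choose $Y$ to be a monomial in the $y_i$ with $\rho(\mu Y)=m(p-1)$. Then $\mu Y$ occurs in $\Delta Y$, and $\deg_x(\mu Y)\leq|G|-1$. Hence
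\[
m(p-1)-(d-1)(|G|-1)\leq|G|-1.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:group}}
Assume that $k$ is algebraically closed, and put $d=\beta(V)$. Let $O$ be the normal subgroup generated by the elements of $p$-power order, so that $p\nmid[G:O]$. Let $\sigma_1$ be such an element of largest order. Choose further elements $\sigma_i$ of $p$-power order outside $O_{i-1}=\langle\sigma_1,\ldots,\sigma_{i-1}\rangle$ until they generate $O$. For $i\geq2$ we have $\ord\sigma_i\leq|O_1|\leq|O_i|-|O_{i-1}|$. Hence $\sum_i(\ord\sigma_i-1)<|O|$.

The Jordan blocks of $\sigma_i$ have size at most $\ord\sigma_i$. By Proposition~\ref{prop:rich}, the rank of $\sigma_i-1$ on $V$ is at most $(\ord\sigma_i-1)|G|d$. This rank is the same on $V^*$ and cannot increase on a subquotient. So $(U^*)^O$ has codimension at most $|G|^2d$ in $U^*$.

The $O$-orbit products of linear forms have degree at most $|O|$ and cut out the origin of $U$. Proposition~\ref{prop:null}(a) therefore gives $\beta(k[U]^O)\leq b$, where $b=|O||G|^2d$. The algebra $k[U]^O$ is a $G/O$-equivariant quotient of the symmetric algebra on its components of degrees $1,\ldots,b$. Taking $G/O$-invariants is exact. So Noether's bound for $G/O$ \cite{Fl,Fo} gives $\beta(U)\leq[G:O]\,b=|G|^3d$. \qed

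\subsection*{Proof of Theorem~\ref{thm:gap}}
Use the construction \eqref{eq:action} with $q=p$. Let $Z_i$ have basis $z_{i1},\ldots,z_{im}$, and let $\Lambda_i=\F_p\cdot(z_{i1},\ldots,z_{im})$. Then $G\cong C_p^{2l+2}$, and Proposition~\ref{prop:V} gives the bound on $\beta(V)$. We call the variables $y_{ij},z_{ij}$ with a given $i$ the $i$th block.

Every $F\in k[U]^G$ has the following two properties.
\begin{enumerate}
\item[(i)] If a monomial of $F$ has degree $b<p-1$ in $z_{i1},\ldots,z_{im}$, then the residues modulo $p$ of its exponents of $y_{i1},\ldots,y_{im}$ have sum at most $b$.
\item[(ii)] With $\partial_i=\partial/\partial y_{i1}$, we have $\sum_{i=1}^l\partial_iF\equiv0$ modulo $x$.
\end{enumerate}
For (i), apply Proposition~\ref{prop:mon} to $y_{ij}\mapsto y_{ij}+z_{ij}T$ with $\xi=1$. Here $z_{i1},\ldots,z_{im}$ have weight $1$ and all other variables have weight $0$. If the sum of the residues exceeded $b$, Lucas' theorem would let us take $|\delta|=b+1$, contradicting part (c). For (ii), Taylor expansion of the action of $\gamma$ gives $\gamma\,\partial F/\partial y_0+c\sum\partial_iF\equiv0$ modulo $x$. Use this first for a nonzero $\gamma$ with $c=0$, and then for a $\gamma$ with $c=1$.

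On $U$, the polynomial
\[
\prod_{i=2}^l(y_{i1}-y_{11})^{p-1}\prod_{i=1}^l(y_{i2}\cdots y_{im})^{p-1}
\]
is fixed by the subgroup $\lambda=0$. So the sum $\Theta$ of its translates under $\prod\Lambda_i$ is a $G$-invariant of degree $(lm-1)(p-1)$. It contains the monomial
\[
\mu=\prod_{i=2}^ly_{i1}^{p-1}\prod_{i=1}^l(z_{i2}y_{i3}\cdots y_{im})^{p-1}
\]
with coefficient $(-1)^l$. If $\Theta$ is decomposable, then $\mu=\mu'\mu''$, where $\mu'$ and $\mu''$ are nonconstant monomials occurring in invariants.

In each block, $\mu$ has $z$-degree $p-1$ and $y$-degree at least $(m-2)(p-1)>p-1$, and all its exponents are less than $p$. By (i), the two factors cannot both have $z$-degree less than $p-1$ in that block. So one of them has $z$-degree $0$ there. By (i) again, that factor contains no variable of the block. After exchanging the factors, $\mu'$ is therefore the part of $\mu$ in a nonempty set $I$ of blocks with $1\notin I$.

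Let $F$ be an invariant containing $\mu'$. Obtain $F_0$ from $F$ by setting $x=0$, and $z_{ij}=0$ for all $i\notin I$. By (i), $\partial_iF_0=0$ for $i\notin I$. So (ii) gives $\sum_{i\in I}\partial_iF_0=0$. Since $\partial_i^p=0$, the operator $\prod_{i\in I}\partial_i^{p-1}$ is a multiple of $\sum_{i\in I}\partial_i$, and so it kills $F_0$. But $F_0$ contains $\mu'$, in which $y_{i1}$ has exponent $p-1$ for every $i\in I$. This is a contradiction.

Hence $\Theta$ is indecomposable, which gives the bound on $\beta(U)$. The last assertion follows by letting $m\to\infty$. \qed

\section{Further consequences}\label{sec:further}

\begin{remark}
Theorem~\ref{thm:sharp} is uniform in $r$. If $d=q^2$ and $r\geq3$, then over $\overline{\F}_p$ the largest value of $\beta(U)$ with $r(U)=r$ and $\beta(V)=d$ lies between $(\sqrt d-1)(r\sqrt d-1)$ and $r(d-1)$. So the linear dependence on $r$ is needed even when $\beta(V)=p^2$. In particular, no function of $\beta(V)$ alone bounds $\beta(U)$.
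\end{remark}

\begin{remark}
For $p\geq5$ we may take $n=3$ and $q=p$ in Theorem~\ref{thm:dim}(b). Then $G$ has a normal Sylow $p$-subgroup of order $p$. So the theorem of Shank and Wehlau for $C_p$ does not extend to such groups. By inflation, as in \cite{An}, Theorem~\ref{thm:gap} with $l=2$ shows that $\beta(U)-\beta(V)$ is unbounded over $\F_{p^2}$ for each finite group that maps onto $C_p^6$.
\end{remark}

\begin{remark}
The best constant in terms of $r(U)$ is determined above, but two related constants are not. In terms of $n=\dim U\geq3$, we know only that the best constant lies in $[n-1,n]$. By Theorem~\ref{thm:bound} and Proposition~\ref{prop:irr}, a ratio above $n-1$ would require $U$ to be reducible over $\overline k$, to have no nonzero invariant linear form, and to have a kernel of order divisible by $p$. In terms of $|G|$, Theorems~\ref{thm:group} and~\ref{thm:gap} leave a gap between a logarithmic lower bound and a cubic upper bound.
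\end{remark}

\begin{thebibliography}{99}

\bibitem{An} M.~F.~Anwar, Counterexamples to conjectures of Wehlau on Noether numbers, preprint, 2026, arXiv:2607.18585.

\bibitem{CSW} H.~E.~A.~Campbell, R.~J.~Shank, and D.~L.~Wehlau, Vector invariants for the two-dimensional modular representation of a cyclic group of prime order, \emph{Adv. Math.} \textbf{225} (2010), 1069--1094.

\bibitem{CS} M.~Chardin and P.~Symonds, Degree bounds on homology and a conjecture of Derksen, \emph{Compos. Math.} \textbf{152} (2016), 2041--2049.

\bibitem{De} H.~Derksen, Polynomial bounds for rings of invariants, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 955--963.

\bibitem{EK} J.~Elmer and M.~Kohls, Zero-separating invariants for finite groups, \emph{J. Algebra} \textbf{411} (2014), 92--113.

\bibitem{Fl} P.~Fleischmann, The Noether bound in invariant theory of finite groups, \emph{Adv. Math.} \textbf{156} (2000), 23--32.

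\bibitem{Fo} J.~Fogarty, On Noether's bound for polynomial invariants of a finite group, \emph{Electron. Res. Announc. Amer. Math. Soc.} \textbf{7} (2001), 5--7.

\bibitem{KS} M.~Kohls and M.~Sezer, On the top degree of coinvariants, \emph{Int. Math. Res. Not. IMRN} (2014), no.~22, 6079--6093.

\bibitem{Ma} U.~Madran, Lower degree bounds for modular vector invariants, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 987--995.

\bibitem{Ri1} D.~R.~Richman, On vector invariants over finite fields, \emph{Adv. Math.} \textbf{81} (1990), 30--65.

\bibitem{Ri2} D.~R.~Richman, Invariants of finite groups over fields of characteristic $p$, \emph{Adv. Math.} \textbf{124} (1996), 25--48.

\bibitem{ShWe} R.~J.~Shank and D.~L.~Wehlau, Noether numbers for subrepresentations of cyclic groups of prime order, \emph{Bull. Lond. Math. Soc.} \textbf{34} (2002), 438--450.

\bibitem{Sy} P.~Symonds, On the Castelnuovo--Mumford regularity of rings of polynomial invariants, \emph{Ann. of Math. (2)} \textbf{174} (2011), 499--517.

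\bibitem{We} D.~L.~Wehlau, Some problems in invariant theory, in \emph{Invariant Theory in All Characteristics}, CRM Proc. Lecture Notes, vol.~35, Amer. Math. Soc., Providence, RI, 2004, pp.~265--274.

\end{thebibliography}
\end{document}
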